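\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}

\newcommand{\GFT}{\textnormal{GFT}}
\newcommand{\Unif}{\textnormal{Unif}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\los}{\underline{s}}
\newcommand{\his}{\overline{s}}
\newcommand{\lob}{\underline{b}}
\newcommand{\hib}{\overline{b}}
\newcommand{\lof}{\underline{f}}
\newcommand{\hif}{\overline{f}}

\title{A Short Proof of Optimal Regret for\\ Nonparametric Contextual Bilateral Trade}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit online bilateral trade in which the valuations of the seller and the buyer are unknown $L$-Lipschitz functions of a $d$-dimensional context. The learner posts a single price per round and is told only whether a trade took place. Coccia, Bernasconi and Celli obtained regret $O(L\log(T)\,T^{(d-1)/d})$ by running two subroutines in each node of a hierarchical partition. We give a shorter proof of this guarantee through a rule with no tree, no subroutines, no price grid and nothing to tune. The learner keeps upper and lower bounds on both valuations. If the bounds separate the two agents, it posts a price between them; otherwise, it draws uniformly among the prices that might be accepted. Two elementary lemmas give regret $O(1+LT^{(d-1)/d})$ for $d\ge2$, which is optimal, and $O(1+L\log T)$ for $d=1$. For $L\ge1$, a small modification achieves the same rates without knowing $L$.
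\end{abstract}

\section{Introduction}

In bilateral trade, an intermediary tries to bring about an exchange between a seller and a buyer whose values for a good are private \cite{MS83}. In the online version \cite{CCCFL24}, the intermediary is a learner that meets a fresh pair in every round $t$, with valuations $s_t$ and $b_t$. It offers both agents a price $p_t$, and welfare increases by the \emph{gain from trade}
\[
\GFT(p_t|s_t,b_t)=\mathbb{I}(s_t\le p_t\le b_t)\,(b_t-s_t).
\]

Features of the good or of the agents are often available before the price is chosen. Gaucher et al.~\cite{GBCCP25} modeled valuations as linear functions of such a context, and Coccia, Bernasconi and Celli \cite{CBC26} allowed arbitrary $L$-Lipschitz functions on $[0,1]^d$. The main theorem of \cite{CBC26} shows that regret $O(L\log(T)\,T^{(d-1)/d})$ is achievable with one bit of feedback and one price per round. That paper also proves a lower bound of $\Omega(LT^{(d-1)/d})$, and an upper bound of $O(L^2\log^2(T)\,T^{(d-1)/d})$ when $L$ is unknown.

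We reprove the main guarantee, in the same model and for every $d\ge1$, using a different and simpler algorithm (Theorem~\ref{th:UB}). The proof is self-contained and takes about a page. For $d\ge2$ it also removes the logarithmic factor. The same two lemmas show that, for $L\ge1$, not knowing $L$ costs only a constant factor (Theorem~\ref{th:noL}).

\subsection{Technical Challenges and Techniques}

A rejection reveals neither which agent refused nor how much gain was lost. To cope with this, \cite{CBC26} organizes the contexts in a $2^d$-ary tree whose height depends on $T$. In each node, one routine probes two prices to cap the available gain, and a second samples from a price grid, with step tuned to $T$, until a trade occurs. The regrets of the two routines and of the leaves are bounded separately and then balanced.

We track a single function instead. The past feedback confines each valuation at a context $x$ to an interval, and the \emph{width} $w(x)$ is the total length of the two intervals. If the seller's interval lies below the buyer's, the learner can trade at no risk. Otherwise it posts a uniformly random price. The key observation is that this price shrinks $w$ by a constant factor with probability $\Omega(g/w)$, where $g$ is the gain at stake. Indeed, if the intervals overlap substantially, any trade removes the overlap. If they barely overlap, then in the middle of the longer interval only one agent is in doubt, and either answer cuts that interval.

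The regret is therefore at most a constant times the sum of the widths over the rounds in which they shrink. Since $w$ is Lipschitz and never increases, a counting argument bounds this sum. No round is classified by the size of its gain, so there is no threshold to tune.

\subsection{Further Related Works}

\paragraph{Online bilateral trade} Without contexts, regret is usually measured against the best fixed price, and the achievable rates depend on the feedback and on the notion of budget balance \cite{CCCFL24,AFF24,BCCF24}. In our setting the benchmark collects the entire available gain in every round.

\paragraph{Contextual bilateral trade} The closest work is \cite{CBC26}. Its probing routine already exploits the fact that a rejection can be attributed to one agent when the other is sure to accept. For noiseless linear valuations, Cosson et al.~\cite{CFG26a} keep a confidence region for each agent and update it only on unambiguous feedback. They distinguish disjoint from overlapping intervals, focus on the wider one, and charge the regret of random prices to the rounds in which a trade occurs. We use all of these ideas. Their analysis relies on Steiner potentials and gives regret $O(d\,6^d)$ with one bit and budget balance, later improved to $O(\sqrt d)$ \cite{CFG26b}. Both bounds are specific to the linear model.

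\paragraph{Learning Lipschitz functions} Mao, Paes Leme and Schneider \cite{MPS18} learn a single Lipschitz function from threshold feedback, with total absolute loss $O(T^{(d-1)/d})$ for $d\ge2$ and $O(\log T)$ for $d=1$. Lemma~\ref{lem:sum} is a multi-scale count of the kind behind those bounds, and we do not claim the technique as new. Lipschitz envelopes go back to McShane \cite{McS34}; see \cite{DMM26} for a recent use of their width in online regression. Our contribution is the one-round inequality of Lemma~\ref{lem:round}, which reduces bilateral trade to this count, together with its use for unknown $L$.

\section{Preliminaries}

An oblivious adversary fixes contexts $x_1,\dots,x_T\in[0,1]^d$ and functions $f_s,f_b:[0,1]^d\to[0,1]$ that are $L$-Lipschitz in the sup norm $\|\cdot\|$, where $L>0$. In round $t$ the learner sees $x_t$ and posts one price $p_t\in[0,1]$ to both agents, so strong budget balance holds. The valuations are $s_t=f_s(x_t)$ and $b_t=f_b(x_t)$.

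\paragraph{Objective} The regret $R_T$ is the supremum, over the adversary's choices, of
\[
\sum_{t=1}^T\Big([b_t-s_t]^+-\E\big[\GFT(p_t|s_t,b_t)\big]\Big).
\]
Thus a round costs nothing if the trade occurs, and $[b_t-s_t]^+$ otherwise.

\paragraph{Feedback} Our algorithms receive only the bit $\mathbb{I}(s_t\le p_t\le b_t)$. The lower bound allows \emph{full feedback}, in which $(s_t,b_t)$ is revealed after the round.

\paragraph{Notation} We write $|A|$ for the Lebesgue measure of $A\subseteq\mathbb{R}$. The interval $[u,v]$ is empty if $v<u$, and $\Unif([u,v])$ is the point mass at $u$ if $v\le u$. The symbol $\Prob_t$ denotes probability given the earlier rounds and $x_t$. All constants in $O(\cdot)$ are absolute. Finally, comparison with an integral gives
\[
S_T:=\sum_{n=1}^T n^{-1/d}\le
\begin{cases}
2\,T^{(d-1)/d}&\text{if }d\ge2,\\
1+\ln T&\text{if }d=1.
\end{cases}
\]

\section{Regret Guarantees for Known Lipschitz Constant}\label{sec:UB}

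This section describes the algorithm and the two lemmas that make up its analysis. The proofs are in Appendix~\ref{app:UB}.

\subsection{Lipschitz Envelopes}

For each $f\in\{f_s,f_b\}$ the learner stores a lower envelope $\lof$ and an upper envelope $\hif$, initially the constants $0$ and $1$. To \emph{record} an inequality in round $t$ means to update one envelope, at every $x$, as follows:
\begin{align*}
\text{record }f(x_t)\le p:&\qquad \hif(x)\gets\min\{\hif(x),\;p+L\|x-x_t\|\},\\
\text{record }f(x_t)\ge p:&\qquad \lof(x)\gets\max\{\lof(x),\;p-L\|x-x_t\|\}.
\end{align*}
The \emph{width} $w_t$ is the function $(\hif_s-\lof_s)+(\hif_b-\lof_b)$ at the start of round $t$. The envelopes stay $L$-Lipschitz and $[0,1]$-valued, and they only tighten. Hence, whatever is recorded,
\begin{equation}\label{eq:width}
w_t\text{ is $4L$-Lipschitz}\qquad\text{and}\qquad w_{t+1}\le w_t\le2\text{ pointwise}.
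\end{equation}
As long as every recorded inequality is true, the Lipschitz property of $f_s$ and $f_b$ also gives
\begin{equation}\label{eq:valid}
\lof_s\le f_s\le\hif_s\qquad\text{and}\qquad\lof_b\le f_b\le\hif_b.
\end{equation}

\subsection{Algorithm}

\begin{algorithm}[ht]
\caption{Pricing with envelopes}\label{alg:main}
\begin{algorithmic}[1]
\Require Lipschitz constant $L$
\For{$t=1,2,\dots$}
\State Observe $x_t$ and let $\los,\his,\lob,\hib$ be the values of $\lof_s,\hif_s,\lof_b,\hif_b$ at $x_t$
\If{$\his<\lob$} post $p_t=\his$ \Comment{\emph{safe} round}
\Else{} post $p_t\sim\Unif(I)$, where $I=[\los,\hib]$
\EndIf
\If{the trade occurs} record $f_s(x_t)\le p_t$ and $f_b(x_t)\ge p_t$
\ElsIf{$p_t\ge\his$} record $f_b(x_t)\le p_t$
\ElsIf{$p_t\le\lob$} record $f_s(x_t)\ge p_t$
\EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

By induction, Algorithm~\ref{alg:main} records only true inequalities, so \eqref{eq:valid} always holds. Indeed, a trade means that $s_t\le p_t\le b_t$. The seller accepts every price $p_t\ge\his$, so a rejection of such a price is the buyer's. Likewise, a rejection of a price $p_t\le\lob$ is the seller's.

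Each envelope is a minimum or maximum of at most $t$ explicit functions, so round $t$ takes $O(td)$ operations. The following notion is used only in the analysis.

\begin{definition}
Round $t$ is \emph{informative} if $w_{t+1}(x_t)\le\frac56\,w_t(x_t)$.
\end{definition}

\subsection{A Single Round}

The first lemma bounds the gain at stake in terms of the probability of making progress.

\begin{lemma}\label{lem:round}
In every round $t$ that is not safe,
\[
\big|I\cap[s_t,b_t]\big|\le6\,w_t(x_t)\,\Prob_t(t\text{ is informative}).
\]
\end{lemma}

By \eqref{eq:valid}, $[s_t,b_t]\subseteq I$, so the left side is simply $[b_t-s_t]^+$. We keep the intersection in order to reuse the lemma in Section~\ref{sec:noL}.

\subsection{Total Width of the Informative Rounds}

The second lemma is deterministic and uses nothing about the algorithm except \eqref{eq:width}.

\begin{lemma}\label{lem:sum}
On every run, $\displaystyle\sum_{t\le T\text{ informative}}w_t(x_t)\le24+2304\,L\,S_T$.
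\end{lemma}

The reason is that an informative round of width $y$ lowers the width on a whole cube of side about $y/L$. Each such cube can therefore be charged only $O(y)$ in total. We have not optimized the constants.

\subsection{Regret Analysis}

Summing the first lemma over the rounds and applying the second gives the main result.

\begin{theorem}\label{th:UB}
For all $d,T\ge1$ and $L>0$, Algorithm~\ref{alg:main} has regret $R_T=O(1+LS_T)$. In particular, $R_T=O(1+LT^{(d-1)/d})$ for $d\ge2$, and $R_T=O(1+L\log(2T))$ for $d=1$.
\end{theorem}

For $T>2^d$ we have $S_T=O(\log_2(T)\,T^{(d-1)/d})$, so this recovers the guarantee of \cite[Theorem~1]{CBC26}. That statement is asymptotic in $T$ and omits the additive constant, which no algorithm can avoid. Whatever $L$ is, the first round alone costs at least $1/6$ against one of the constant valuation pairs $(0,\frac13)$ and $(\frac23,1)$.

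\section{Unknown Lipschitz Constant: Restarting When Envelopes Cross}\label{sec:noL}

When $L$ is unknown, we run Algorithm~\ref{alg:main} with a guess and double the guess whenever the feedback refutes it. The danger is that a guess that is too small may leave part of $[s_t,b_t]$ outside $I$, where the algorithm never looks. However, our analysis already gives up the entire gain of every round that is not safe, so it can afford to explore in those rounds. Half of the time, we draw the price from all of $[0,1]$. This refutes the guess with probability proportional to the gain lying outside $I$. The details are in Appendix~\ref{app:noL}.

\begin{theorem}\label{th:noL}
There is an algorithm with one-bit feedback and strong budget balance that knows neither $L$ nor $T$ and has regret $R_T=O((1+L)S_T)$ for all $d,T\ge1$ and $L>0$.
\end{theorem}

For $d\ge2$ and $L\ge1$, this improves \cite[Theorem~2]{CBC26} by a factor of $L\log^2T$.

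\section{Lower Bound}

For completeness we include the lower bound of \cite{CBC26}. The construction is theirs, with the Lipschitz extension written explicitly.

\begin{theorem}[\cite{CBC26}]\label{th:LB}
If $T\ge(3L/2)^d$, then every algorithm that posts one price per round has regret $R_T\ge\frac L4T^{(d-1)/d}$, even under full feedback.
\end{theorem}

\begin{proof}
Let $\delta=T^{-1/d}$ and $\gamma=L\delta\le2/3$. The grid $\delta\mathbb{Z}^d\cap[0,1]^d$ has at least $T$ points; let $x_1,\dots,x_T$ be distinct ones. For independent fair bits $h_1,\dots,h_T$, set
\[
f_s(x)=\max_{t\le T}\,h_t\big[\gamma-L\|x-x_t\|\big]^+,\qquad f_b(x)=f_s(x)+\gamma/2.
\]
Both functions are $L$-Lipschitz with values in $[0,1]$. The interval $[s_t,b_t]$ is $[0,\gamma/2]$ if $h_t=0$ and $[\gamma,3\gamma/2]$ if $h_t=1$. These intervals are disjoint and $p_t$ is independent of $h_t$, so each round loses $\gamma/2$ with probability at least $1/2$. Hence some choice of the bits forces regret at least $T\gamma/4$.
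\end{proof}

For $d\ge2$ and $T\ge(3L/2)^d$, the minimax regret is therefore $\Theta(1+LT^{(d-1)/d})$.

\section{Conclusions and Future Work}

The geometry of $[0,1]^d$ enters the upper bound only in the count that ends the proof of Lemma~\ref{lem:sum}. Suppose that the contexts lie in a metric space of diameter at most $1$ that can be partitioned, for each $k\ge1$, into $N_k$ sets of diameter at most $2^{-k}$. Using these sets in place of cubes gives $R_T=O(1+L\sum_{k\ge1}2^{-k}\min\{T,N_k\})$ for the same algorithm. This is a covering-number bound of the kind suggested in \cite{CBC26}.

For $d=1$, a logarithmic gap remains between Theorems~\ref{th:UB} and~\ref{th:LB}. Noisy valuations appear to need a different idea, since a single false inequality can invalidate an envelope.

\begin{thebibliography}{CCCFL24}

\bibitem[AFF24]{AFF24}
Y.~Azar, A.~Fiat, and F.~Fusco.
An $\alpha$-regret analysis of adversarial bilateral trade.
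\emph{Artificial Intelligence}, 337:104231, 2024.

\bibitem[BCCF24]{BCCF24}
M.~Bernasconi, M.~Castiglioni, A.~Celli, and F.~Fusco.
No-regret learning in bilateral trade via global budget balance.
In \emph{STOC}, 2024.

\bibitem[CBC26]{CBC26}
E.~Coccia, M.~Bernasconi, and A.~Celli.
Nonparametric contextual online bilateral trade.
In \emph{ICLR}, 2026. arXiv:2602.12904.

\bibitem[CCCFL24]{CCCFL24}
N.~Cesa-Bianchi, T.~Cesari, R.~Colomboni, F.~Fusco, and S.~Leonardi.
Bilateral trade: A regret minimization perspective.
\emph{Mathematics of Operations Research}, 49(1), 2024.

\bibitem[CFG+26a]{CFG26a}
R.~Cosson, F.~Fusco, A.~Gupta, S.~Leonardi, R.~Paes Leme, and M.~Russo.
Contextual online bilateral trade.
arXiv:2602.12903, 2026.

\bibitem[CFG+26b]{CFG26b}
R.~Cosson, F.~Fusco, A.~Gupta, S.~Leonardi, R.~Paes Leme, and M.~Russo.
Contextual search and bilateral trade with a trace-square-root potential.
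arXiv:2611.09615, 2026.

\bibitem[DMM26]{DMM26}
I.~Doron-Arad, I.~Mehalel, and E.~Mossel.
Online realizable regression and applications for ReLU networks.
arXiv:2602.19172, 2026.

\bibitem[GBC+25]{GBCCP25}
S.~Gaucher, M.~Bernasconi, M.~Castiglioni, A.~Celli, and V.~Perchet.
Feature-based online bilateral trade.
In \emph{ICLR}, 2025.

\bibitem[McS34]{McS34}
E.~J. McShane.
Extension of range of functions.
\emph{Bulletin of the American Mathematical Society}, 40:837--842, 1934.

\bibitem[MPS18]{MPS18}
J.~Mao, R.~Paes Leme, and J.~Schneider.
Contextual pricing for Lipschitz buyers.
In \emph{NeurIPS}, 2018.

\bibitem[MS83]{MS83}
R.~B. Myerson and M.~A. Satterthwaite.
Efficient mechanisms for bilateral trading.
\emph{Journal of Economic Theory}, 29(2):265--281, 1983.

\end{thebibliography}

\appendix

\section{Omitted Proofs from Section~\ref{sec:UB} (Upper Bound)}\label{app:UB}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
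Assume $|I|>0$, as otherwise the left side is zero. Write $w=w_t(x_t)$. Since the round is not safe, $\his\ge\lob$, and so
\begin{equation}\label{eq:split}
w=(\hib-\los)+(\his-\lob)\ge|I|.
\end{equation}
The price is uniform on $I$. It therefore suffices to find an interval $J\subseteq I$, with $|J|\ge\frac16|I\cap[s_t,b_t]|$, all of whose prices make the round informative.

\emph{Case $\his-\lob\ge w/6$.} Take $J=I\cap[s_t,b_t]$. A price $p\in J$ is accepted, after which $\hif_s(x_t)\le p\le\lof_b(x_t)$. The second term in \eqref{eq:split} thus drops by at least $w/6$, and the first does not increase.

\emph{Case $\his-\lob<w/6$.} One of $[\los,\his]$ and $[\lob,\hib]$ has length at least $w/2$. Obtain $J$ by trimming $w/6$ from each end of that interval, so that $|J|\ge w/6\ge|I|/6$. If it is the buyer's interval, every $p\in J$ satisfies $\los\le\his<p\le\hib$. Then $p\in I$, and the algorithm records either $f_b(x_t)\ge p$ or $f_b(x_t)\le p$. If it is the seller's interval, every $p\in J$ satisfies $\los\le p<\lob\le\hib$ and $p<\his$. Then $p\in I$, and the algorithm records either $f_s(x_t)\le p$ or $f_s(x_t)\ge p$. In each case an endpoint of the chosen interval moves to $p$, which lowers the width at $x_t$ by at least $w/6$.
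\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sum}]
Write $y_t=w_t(x_t)$. For each informative round $t$ with $y_t>0$, let $k\ge0$ be the least integer with $48L2^{-k}\le y_t$, and assign $t$ to a dyadic cube of side $2^{-k}$ containing $x_t$. If rounds $\tau<t$ are assigned to the same cube, then by \eqref{eq:width},
\[
y_t\le w_{\tau+1}(x_t)\le w_{\tau+1}(x_\tau)+4L2^{-k}\le\tfrac56y_\tau+\tfrac1{12}y_\tau=\tfrac{11}{12}y_\tau.
\]
So the widths assigned to a cube sum to at most $12$ times the first of them. The first is at most $2$ if $k=0$, and at most $96L2^{-k}$ if $k\ge1$, by the minimality of $k$.

At most $T$ cubes are used. List them by decreasing side. Fewer than $2^{(k+1)d}$ dyadic cubes have side at least $2^{-k}$, so the $n$-th cube in the list has side at most $2n^{-1/d}$. The total is therefore at most $12\cdot2+12\cdot96L\cdot2S_T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:UB}]
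In a safe round, \eqref{eq:valid} gives $s_t\le\his=p_t<\lob\le b_t$, so the trade occurs and nothing is lost. Any other round costs at most $[b_t-s_t]^+=|I\cap[s_t,b_t]|$. The value $w_t(x_t)\ge0$ is determined before $p_t$ is drawn. Hence Lemmas~\ref{lem:round} and~\ref{lem:sum} bound the regret on any instance by
\[
6\,\E\Big[\sum_{t\le T\text{ informative}}w_t(x_t)\Big]\le6\,(24+2304\,LS_T).\qedhere
\]
\end{proof}

\section{Algorithm and Omitted Proof from Section~\ref{sec:noL}}\label{app:noL}

The algorithm runs in epochs $j=0,1,\dots$. Epoch $j$ is a fresh run of Algorithm~\ref{alg:main} with $2^j$ in place of $L$, and with two changes.
\begin{enumerate}
\item In a round that is not safe, a fair coin decides whether $p_t$ is drawn from $\Unif(I)$ or from $\Unif([0,1])$.
\item The epoch ends as soon as an update makes the envelopes \emph{cross}, meaning that $\lof_s>\hif_s$ or $\lof_b>\hif_b$ at some context.
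\end{enumerate}
Whether the last round of an epoch is informative is evaluated before the envelopes are reset.

\begin{proof}[Proof of Theorem~\ref{th:noL}]
Let $K\ge0$ be the least integer with $2^K\ge L$. If epoch $K$ is reached, then \eqref{eq:valid} holds throughout it, so it never ends. Thus at most $K$ epochs end.

In earlier epochs \eqref{eq:valid} may fail, but both lemmas still apply. The proof of Lemma~\ref{lem:round} uses only the update rule and the inequalities $\los\le\his$ and $\lob\le\hib$, which hold at the start of every round. The coin doubles its constant. The proof of Lemma~\ref{lem:sum} uses only \eqref{eq:width}, which holds within epoch $j$ with $2^j$ in place of $L$.

Let $q_t=\Prob_t(\text{the epoch ends in round }t)$, so that $\sum_t\E[q_t]\le K$. In a safe round, a rejection records $f_b(x_t)\le\his<\lob$ and ends the epoch. Such a round therefore costs at most $q_t$ in conditional expectation. In any other round, a trade at a price below $\los$ or above $\hib$ ends the epoch, so $q_t\ge\frac12|[s_t,b_t]\setminus I|$. The cost of the round is then at most
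\[
[b_t-s_t]^+=\big|I\cap[s_t,b_t]\big|+\big|[s_t,b_t]\setminus I\big|\le12\,w_t(x_t)\,\Prob_t(t\text{ is informative})+2q_t.
\]
Summing over the rounds and applying Lemma~\ref{lem:sum} to each epoch gives
\[
R_T\le2K+12\sum_{j=0}^K\big(24+2304\cdot2^jS_T\big)=O\big((1+L)S_T\big),
\]
because $K+1\le2^K\le2(1+L)$ and $S_T\ge1$.
\end{proof}

\end{document}
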